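\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp uncertainty relations for the generalized Heisenberg algebra
and the $o(2,4)$ Yang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra $o(2,4)$ underlies both a version of the Yang model and a recently proposed generalized Heisenberg algebra, in which the Planck constant is an operator. This operator can have zero mean, and the Robertson inequality is then empty. We prove that, in every unitary representation without invariant vectors, spatial position and momentum nevertheless obey
$\Delta\tilde X\,\Delta\tilde P\ge 4\pi^3/(\Gamma(\frac14)^4MR)$, where $M$ and $R$ are the mass and length scales of the model. Explicit states of the known phase space realization attain the bound for every $MR$. The model thus has a minimal area in phase space, but no minimal length or momentum. For the Yang variables we find the exact region of allowed uncertainties in terms of elliptic integrals. It exhibits a minimal length $1/M$ or a minimal momentum $1/R$, depending on the sign of the deformation.
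\end{abstract}

\section{Introduction}

A deformation of the canonical commutation relations changes the precision with which a particle can be localized in phase space. The best known effect is the appearance of a minimal length \cite{KMM}. It is usually derived from the Robertson inequality, which works well when the commutator of position and momentum is bounded away from zero. If the commutator is a generator of a simple Lie algebra, other methods are needed.

We recall that this is the case for the Yang model \cite{Yang}, whose coordinates and momenta are both noncommutative. For suitable signs of the couplings its algebra is the conformal algebra $o(2,4)$ \cite{Kastrup}. Martini\'c Bila\'c, Meljanac and Mignemi \cite{MMM} have used this form to construct a generalized Heisenberg algebra, with commuting positions, commuting momenta and a Planck operator, together with a Hermitian realization on canonical phase space. They left open its uncertainty principle, and asked whether these models have a minimal length or momentum.

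Uncertainty relations for the Yang model were considered in \cite{Pachol,MM}. The estimates of \cite{MM} are heuristic, and refer to one dimension, one realization and first order in the couplings. State-independent bounds on sums of variances are known for compact algebras and for $su(1,1)$ in given irreducible representations \cite{GMSS,HJZX,HYJ}. Lower bounds for sums of squares of generators that are uniform in the representation also appear in mathematics, as infinitesimal Kazhdan constants \cite{Neu}. To our knowledge, no sharp relation was available for either of the two $o(2,4)$ models.

In this letter we determine exactly the allowed uncertainties of spatial position and momentum in both models. The bounds involve no expansion and no assumption on mean values. They hold in all unitary representations without invariant vectors, whatever the spin, and the realization of \cite{MMM} attains every pair of values that they allow. The proof rests on a differential operator on the light cone, which becomes a free one-dimensional Hamiltonian after an elliptic change of variable.

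\section{Generalized Heisenberg algebra}

We set $\hbar=1$ and write $o(2,4)$ as
\begin{equation}\label{o24}
[M_{\alpha\beta},M_{\gamma\delta}]=i(\eta_{\alpha\gamma}M_{\beta\delta}-\eta_{\alpha\delta}M_{\beta\gamma}-\eta_{\beta\gamma}M_{\alpha\delta}+\eta_{\beta\delta}M_{\alpha\gamma}),
\end{equation}
with indices $0,\dots,5$ and $\eta={\rm diag}(-1,1,1,1,1,-1)$. The indices $\mu,\nu$ run from 0 to 3, and $i$ from 1 to 3. Given $M,R>0$ and $\epsilon=\pm1$, the operators
\begin{equation}\label{XP}
\tilde X_\mu=\frac{M_{\mu5}+M_{\mu4}}{\sqrt2\,M},\qquad
\tilde P_\mu=\epsilon\,\frac{M_{\mu5}-M_{\mu4}}{\sqrt2\,R},\qquad
\tilde H=\frac{\epsilon M_{45}}{MR}
\end{equation}
and the Lorentz generators $M_{\mu\nu}$ form the generalized Heisenberg algebra of \cite{MMM},
\begin{gather}
[\tilde X_\mu,\tilde X_\nu]=[\tilde P_\mu,\tilde P_\nu]=0,\qquad
[\tilde X_\mu,\tilde P_\nu]=i\Big(\eta_{\mu\nu}\tilde H-\frac{\epsilon}{MR}M_{\mu\nu}\Big),\\
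[\tilde H,\tilde X_\mu]=\frac{i\epsilon}{MR}\tilde X_\mu,\qquad
[\tilde H,\tilde P_\mu]=-\frac{i\epsilon}{MR}\tilde P_\mu.\label{dil}
\end{gather}
The realization given there acts on $L^2(\mathbb R^4)$, with $p_\mu=-i\partial/\partial x^\mu$, $M_{\mu\nu}=x_\mu p_\nu-x_\nu p_\mu$ and
\begin{equation}\label{real}
\tilde X_\mu=x_\mu-\frac{\epsilon}{2MR}\Big(x_\mu\,x\cdot p-\frac12x^2p_\mu+{\rm h.c.}\Big),\qquad \tilde P_\mu=p_\mu .
\end{equation}

By a representation we mean a strongly continuous unitary representation $U$ of the simply connected group with algebra \eqref{o24}. We assume throughout that $U$ has no nonzero invariant vector. This only excludes states annihilated by all generators, and it holds in every nontrivial irreducible representation. The realization \eqref{real} is understood with the self-adjoint domains fixed by the representation of sect.~3.

Let
\begin{equation}
A_i=M_{i4},\qquad B_i=M_{i5}.
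\end{equation}
A state is a unit vector in the domains of these six operators. Equivalently, it lies in the domains of $\tilde X_i$ and $\tilde P_i$, since the smooth vectors are a core for every generator. For a spatial vector $V_i$ we put
\begin{equation}
(\Delta V)^2=\sum_{i=1}^3\big(\langle V_i^2\rangle-\langle V_i\rangle^2\big).
\end{equation}
The Robertson inequality gives $\Delta\tilde X\,\Delta\tilde P\ge\frac32|\langle\tilde H\rangle|$, whose right-hand side can vanish.

We denote the complete elliptic integrals of parameter $m$ by
$K(m)=\int_0^{\pi/2}(1-m\sin^2\vartheta)^{-1/2}d\vartheta$ and
$E(m)=\int_0^{\pi/2}(1-m\sin^2\vartheta)^{1/2}d\vartheta$, and define
\begin{equation}
\lambda(m)=\frac{\pi^2}{4K(m)^2}+2m-1,\qquad 0\le m<1 .
\end{equation}

\begin{theorem}\label{T1}
Every state of every representation satisfies
\begin{equation}\label{family}
(1-m)(\Delta A)^2+m(\Delta B)^2\ge\lambda(m)\qquad\text{for all }0\le m<1,
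\end{equation}
and
\begin{equation}\label{area}
\Delta\tilde X\,\Delta\tilde P\ \ge\ \frac{4\pi^3}{\Gamma(\frac14)^4}\,\frac1{MR}\ \approx\ \frac{0.718}{MR}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In the realization \eqref{real}, for any $M$, $R$ and $\epsilon$, every pair $(\Delta A,\Delta B)$ allowed by \eqref{family} and every pair $(\Delta\tilde X,\Delta\tilde P)$ allowed by \eqref{area} occurs in some state.
\end{theorem}

Theorem~\ref{T1} extends to mixed states by purification, because $U\otimes1$ has no invariant vectors either.

By \eqref{dil}, the group generated by $\tilde H$ multiplies $\Delta\tilde X$ by an arbitrary positive factor and $\Delta\tilde P$ by its inverse. Hence no representation has a minimal $\Delta\tilde X$ or a minimal $\Delta\tilde P$. The minimal quantity of the model is the area \eqref{area}.

\section{Conformal algebra}

We use Dirac's description of the conformal group on the cone $\xi^\alpha\xi_\alpha=0$ \cite{Dirac}, parametrized as
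\begin{equation}
(\xi^0,\vec\xi,\xi^4,\xi^5)=\ell\,(\sin\tau,\ \vec n\sin\theta,\ \cos\theta,\ \cos\tau),\qquad \ell>0,\quad |\vec n|=1,\quad 0\le\theta\le\pi .
\end{equation}
Let $\mathcal H_w$ be the space of functions with $\Psi(c\xi)=|c|^{-w}\Psi(\xi)$ for real $c\ne0$, with the $L^2$ norm of the section $\ell=1$, which is $S^1\times S^3$. For ${\rm Re}\,w=2$ this is a unitary representation, a degenerate principal series, with generators $M_{\alpha\beta}=-i(\xi_\alpha\partial_\beta-\xi_\beta\partial_\alpha)$.

To recover \eqref{real}, put $\xi^\pm=\xi^5\pm\xi^4$, so that $\xi^+\xi^-=\xi^\mu\xi_\mu$. Then \eqref{XP} reads
\begin{equation}
\tilde X_\mu=\frac{-i}{\sqrt2M}(\xi^-\partial_\mu+2\xi_\mu\partial_+),\qquad
\tilde P_\mu=\frac{-i\epsilon}{\sqrt2R}(\xi^+\partial_\mu+2\xi_\mu\partial_-).
\end{equation}
Write $\Psi=|\xi^+|^{-w}\psi(x)$ with $x^\mu=\epsilon\sqrt2R\,\xi^\mu/\xi^+$. The norm of $\Psi$ is a multiple of the $L^2(\mathbb R^4)$ norm of $\psi$, and on $\psi$ one has $\tilde P_\mu=p_\mu$ and
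\begin{equation}
\tilde X_\mu=\frac{i\epsilon}{2MR}\Big[2x_\mu\Big(x\cdot\frac{\partial}{\partial x}+w\Big)-x^2\frac{\partial}{\partial x^\mu}\Big].
\end{equation}
This coincides with \eqref{real} for $w=2-i\epsilon MR$. There are no invariant vectors, since $p_\mu$ has no eigenvectors.

On the cone $A_i=-ia_i$ and $B_i=-ib_i$, where
\begin{equation}
a_i=\xi^i\partial_4-\xi^4\partial_i,\qquad b_i=\xi^i\partial_5+\xi^5\partial_i .
\end{equation}
The operator associated with \eqref{family} is
\begin{equation}
Q_m=-\sum_i\big[(1-m)a_i^2+m\,b_i^2\big].
\end{equation}
Let $\rho=|\vec\xi|$. On rotation invariant functions $a_i=n_ia$ and $b_i=n_ib$, with $a=\rho\partial_4-\xi^4\partial_\rho$ and $b=\rho\partial_5+\xi^5\partial_\rho$. Using $\sum_i\partial_in_i=2/\rho$, we get on such functions
\begin{equation}\label{radial}
\sum_ia_i^2=a^2-\frac{2\xi^4}{\rho}a=\frac1\rho(a^2+1)\rho,\qquad
\sum_ib_i^2=b^2+\frac{2\xi^5}{\rho}b=\frac1\rho(b^2-1)\rho .
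\end{equation}
Moreover $a\theta=-1$, $a\tau=0$, $b\theta=\cos\theta\cos\tau$ and $b\tau=-\sin\theta\sin\tau$. The variables $\theta_\pm=\theta\pm\tau$ therefore decouple,
\begin{equation}
a\theta_\pm=-1,\qquad b\theta_\pm=\cos\theta_\pm .
\end{equation}
If $\vartheta$ is either of them, then on functions of $\vartheta$ alone
\begin{equation}
(1-m)a^2+mb^2=\Big(\sqrt{1-m\sin^2\vartheta}\ \partial_\vartheta\Big)^2=\frac{\pi^2}{4K(m)^2}\,\partial_\varphi^2,
\end{equation}
where
\begin{equation}
\varphi(\vartheta)=\frac{\pi}{2K(m)}\int_0^\vartheta\frac{d\vartheta'}{\sqrt{1-m\sin^2\vartheta'}} .
\end{equation}
The function $\varphi$ is odd, and satisfies $\varphi'>0$ and $\varphi(\vartheta+\pi)=\varphi(\vartheta)+\pi$. Together with \eqref{radial}, this gives
\begin{equation}\label{eigen}
Q_mf=\lambda(m)f\qquad\text{for}\qquad f=\frac{\sin\varphi(\theta_\pm)}{\rho},\quad f=\frac{\cos\varphi(\theta_\pm)}{\rho}.
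\end{equation}
The sine will yield the lower bound, and the cosine the states that attain it.

\section{Uncertainty relations}

The generators $M_{\alpha\beta}$ with $\alpha,\beta\neq0$ define a representation of $L={\rm Spin}(1,4)$, which we also call $U$. Each $g\in L$ can be written as $k_1g_tk_2$, where $k_1,k_2\in{\rm Spin}(4)$ and $g_t$ is a boost in the 15 plane, of rapidity $t=t(g)\ge0$. A vector is called finite if its ${\rm Spin}(4)$ orbit spans a finite-dimensional space. Finite vectors are dense, by the Peter--Weyl theorem.

We first need a decay estimate. Estimates of this kind are known \cite{HT,Oh}. We give a proof along the lines of \cite{HT}, which applies to the simply connected group.

\begin{lemma}\label{L1}
For each finite vector $u$ there is a constant $C$ such that, for all $g\in L$,
\[
|\langle u,U(g)u\rangle|\le C\,(1+t(g))\,e^{-t(g)} .
\]
\end{lemma}

\begin{proof}
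By \eqref{o24}, the four operators $T_\alpha=M_{\alpha0}+M_{\alpha4}$, $\alpha=1,2,3,5$, commute, and they transform as a vector under the $o(1,3)$ generated by the spatial rotations and the $B_i$. Let $\Pi$ be their joint spectral measure on the space of $q=(\vec q,q_5)$, and let $|q|$ be the Euclidean norm. Then $U(g_t)\Pi(\Omega)U(g_t)^{-1}=\Pi(g_t\Omega)$, where $g_t$ multiplies $q_\pm=q_5\pm q_1$ by $e^{\pm t}$.

By a theorem of Moore \cite{Moore}, in a unitary representation of a connected Lie group with simple Lie algebra, a vector fixed by the one-parameter group of a nonzero nilpotent element is fixed by the whole group. Since $T_1$ is nilpotent, $\Pi(\{0\})=0$.

Let $\|u\|=1$, and let $e_1,\dots,e_N$ be an orthonormal basis of the span $V$ of its orbit. The measure $\omega(\Omega)=\sum_n\|\Pi(\Omega)e_n\|^2$ is rotation invariant and has mass $N$. It satisfies $\|\Pi(\Omega)v\|^2\le\omega(\Omega)$ for unit $v\in V$. Put $S_j=\{e^j\le|q|<e^{j+1}\}$ and $\omega_j=\omega(S_j)$, for $j\in\mathbb Z$. We claim that for all $\delta>0$
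\begin{equation}\label{cap}
\omega\big(S_j\cap\{|q_\pm|\le\delta|q|\}\big)\le3\delta\,\omega_j .
\end{equation}
Indeed, under a random rotation of a fixed $q$, the component $q_1$ is uniform on $[-|\vec q|,|\vec q|]$. If $|\vec q|\ge|q|/2$, the probability that $|q_\pm|\le\delta|q|$ is at most $2\delta$. Otherwise $|q_\pm|>|q|/3$, and the probability vanishes unless $3\delta>1$.

Now $\langle u,U(g)u\rangle=\langle v,U(g_t)v'\rangle$ with unit vectors $v,v'\in V$. Inserting $\sum_j\Pi(S_j)=1$ on both sides of $U(g_t)$, we find
\begin{equation}
|\langle v,U(g_t)v'\rangle|\le\sum_{j,k}\sqrt{\omega(\Omega_{jk})\,\omega(g_t\Omega_{jk})},\qquad \Omega_{jk}=S_j\cap g_t^{-1}S_k .
\end{equation}
On $\Omega_{jk}$ we have $|q_+|\le\sqrt2\,e^{k+1-j-t}|q|$, and on $g_t\Omega_{jk}$ we have $|q_-|\le\sqrt2\,e^{j+1-k-t}|q|$. By \eqref{cap}, each term is at most $12e^{-t}\sqrt{\omega_j\omega_k}$. The set $\Omega_{jk}$ is empty unless $|j-k|\le t+1$. For fixed $j-k$, the sum of $\sqrt{\omega_j\omega_k}$ is at most $N$. The total is thus at most $12N(2t+3)e^{-t}$.
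\end{proof}

The group $L$ preserves the subcone $\mathcal C=\{\tau=0\}$, which is the forward light cone of $\mathbb R^{1,4}$. The next lemma turns a differential inequality on $\mathcal C$ into an uncertainty relation. It adapts the norm estimates for averaging operators of refs.~\cite{Kesten,Herz,CHH}.

\begin{lemma}\label{L2}
Let $Y_1,\dots,Y_r$ be Hermitian generators of $L$, acting on the cone as $-iy_1,\dots,-iy_r$. Let $\mathcal C'\subseteq\mathcal C$ be a nonempty closed smooth subcone, invariant under the flows of the $y_j$. Suppose that $F$ is smooth and positive on $\mathcal C'$, homogeneous of degree $-d$ with $0<d\le1$, and that
\[
-\sum_jy_j^2F\ge\lambda F .
\]
Then $\sum_j(\Delta Y_j)^2\ge\lambda$ for every unit vector in the domains of the $Y_j$.
\end{lemma}

\begin{proof}
Fix such a vector, with means $\langle Y_j\rangle$. For small $\sigma>0$ define the bounded self-adjoint operator
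\begin{equation}
W=\frac1r\sum_j\cos\big(\sigma(Y_j-\langle Y_j\rangle)\big).
\end{equation}
Since $\cos x\ge1-x^2/2$,
\begin{equation}\label{Wlow}
\|W\|\ge\langle W\rangle\ge1-\frac{\sigma^2}{2r}\sum_j(\Delta Y_j)^2 .
\end{equation}

Let $h_j^\pm\in L$ be the group elements corresponding to $e^{\pm i\sigma Y_j}$. Taylor's formula gives
\begin{equation}\label{step}
\frac1{2r}\sum_{j,\pm}F(h_j^\pm\xi)\le zF(\xi),\qquad z=1-\frac{\sigma^2\lambda}{2r}+c\,\sigma^4 .
\end{equation}
The constant $c$ can be chosen independent of $\xi$, because $F$ is positive and homogeneous and the base of $\mathcal C'$ is compact.

Let $\gamma_n$ be the product of $n$ independent elements chosen uniformly among the $2r$ elements $h_j^\pm$, and denote the average by $\mathbb E$. Iterating \eqref{step} gives $\mathbb E\,F(\gamma_n\xi)\le z^nF(\xi)$. Also $F\ge c'(\xi^5)^{-d}$ with $c'>0$, and $(g\xi)^5\le e^{t(g)}\xi^5$. Hence, with $t_n=t(\gamma_n)$,
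\begin{equation}
\mathbb E\,e^{-d\,t_n}\le C_1z^n .
\end{equation}

The operator $W^n$ is an average of the operators $U(\gamma_n)$ multiplied by phases, and the means $\langle Y_j\rangle$ enter only through these phases. For a finite vector $u$ and $0<\kappa<1$, Lemma~\ref{L1} and Jensen's inequality then give
\begin{equation}
|\langle u,W^nu\rangle|\le C\,\mathbb E\,(1+t_n)e^{-t_n}\le C_2\,\mathbb E\,e^{-\kappa d\,t_n}\le C_2\,(C_1z^n)^\kappa ,
\end{equation}
with constants independent of $n$. Taking $n$ even and large, we see that the spectral measure of $W$ in $u$ is supported in $[-z^\kappa,z^\kappa]$. Since finite vectors are dense, $\|W\|\le z^\kappa$, and $\kappa\to1$ gives $\|W\|\le z$. Comparison with \eqref{Wlow} for $\sigma\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take for the $Y_j$ the six operators $\sqrt{1-m}\,A_i$ and $\sqrt m\,B_i$, and on $\mathcal C'=\mathcal C$ take
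\begin{equation}
F=\frac{\sin\varphi(\theta)}{\rho}=\frac1{\xi^5}\,\frac{\sin\varphi(\theta)}{\sin\theta}.
\end{equation}
The last quotient is smooth, positive, and even about $\theta=0$ and $\theta=\pi$. So $F$ is smooth and positive on $\mathcal C$, of degree $-1$. By \eqref{eigen}, $Q_mF=\lambda(m)F$, and Lemma~\ref{L2} gives \eqref{family}.

For $m=\frac12$, eqs.~\eqref{XP} and \eqref{family} imply
\begin{equation}\label{half}
M^2(\Delta\tilde X)^2+R^2(\Delta\tilde P)^2=(\Delta A)^2+(\Delta B)^2\ge2\lambda(\tfrac12).
\end{equation}
We apply this to all states obtained from the given one by the dilatations \eqref{dil}. The infimum of the left-hand side is $2MR\,\Delta\tilde X\Delta\tilde P$. Finally, $K(\frac12)=\Gamma(\frac14)^2/(4\sqrt\pi)$, so that $\lambda(\frac12)=4\pi^3/\Gamma(\frac14)^4$.
\end{proof}

Lemma~\ref{L2} also gives a minimal area in a single direction. On the subcone $\xi^2=\xi^3=0$ of $\mathcal C$, write $(\xi^1,\xi^4)=\xi^5(\sin\theta,\cos\theta)$, with $\theta$ now on the full circle. On $F=(\xi^5)^{-1/2}f(\theta)$ the operator $-(a_1^2+b_1^2)$ acts as
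\[
f\mapsto-\big((1+\cos^2\theta)f'\big)'+\big(\tfrac18+\tfrac38\cos2\theta\big)f .
\]
For $f=(1+\cos^2\theta)^{-3/16}$ this amounts to multiplication by
\[
\frac18-\frac9{64}\,\frac{\sin^2\theta\cos^2\theta}{1+\cos^2\theta}\ \ge\ \frac18-\frac9{64}(3-2\sqrt2)\ >\ \frac1{10}.
\]
The dilatation argument then yields $\Delta\tilde X_1\Delta\tilde P_1\ge1/(20MR)$. We do not claim that this last constant is optimal.

\section{Minimal uncertainty states}

We now prove Theorem~\ref{T2}. Consider the real function
\begin{equation}
\Phi_m=\frac{\cos\varphi(\theta_+)-\cos\varphi(\theta_-)}{\xi^0\rho},
\end{equation}
which is nonzero and homogeneous of degree $-2$. The numerator is smooth, and it is odd and $2\pi$-periodic in each of $\theta$ and $\tau$. Its quotient by $\sin\theta\sin\tau$ is therefore a smooth function on $S^1\times S^3$. Under $\xi\to-\xi$, that is $(\theta,\tau)\to(\pi-\theta,\tau+\pi)$, both the numerator and $\xi^0$ change sign. Thus $\Phi_m$ is a smooth vector of $\mathcal H_2$. Since $a_i\xi^0=b_i\xi^0=0$, eq.~\eqref{eigen} gives $Q_m\Phi_m=\lambda(m)\Phi_m$.

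Multiplication by $|\xi^0|^{i\epsilon MR}$ is a unitary map from $\mathcal H_2$ to $\mathcal H_{2-i\epsilon MR}$. It commutes with $L$, which leaves $\xi^0$ fixed. After normalization, $\Psi_m=|\xi^0|^{i\epsilon MR}\Phi_m$ is therefore a state of the realization \eqref{real}, smooth for $L$, with the same eigenvalue. In spacetime coordinates it is
\begin{equation}\label{state}
\psi_m(x)\propto|x^0|^{i\epsilon MR}\,\frac{\cos\varphi(\theta_+)-\cos\varphi(\theta_-)}{x^0\,|\vec x|},\qquad
\theta_\pm=2\arctan\frac{|\vec x|\pm x^0}{\sqrt2R}.
\end{equation}

By rotation invariance $\langle A_i\rangle=\langle B_i\rangle=0$. The left-hand side of \eqref{family} is then $\langle Q_m\rangle=\lambda(m)$, so $\psi_m$ attains the bound with parameter $m$. In particular, $\psi_{1/2}$ gives equality in \eqref{half}, whence $MR\,\Delta\tilde X\Delta\tilde P\le\lambda(\frac12)$. It therefore gives equality in \eqref{area}. Note that $\langle\tilde H\rangle=0$ in these states, because $\Phi_m$ is real, so the Robertson inequality says nothing about them.

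The two variances can be found separately. In the state $\psi_m$ with $0<m<1$, the affine function $m'\mapsto(1-m')(\Delta A)^2+m'(\Delta B)^2$ lies above $\lambda(m')$ and touches it at $m'=m$. Its slope is hence $\lambda'(m)$. Using $dK/dm=[E-(1-m)K]/[2m(1-m)]$, we obtain
\begin{equation}\label{curve}
(\Delta A)^2=\frac{\pi^2E}{4(1-m)K^3}-1,\qquad
(\Delta B)^2=1+\frac{\pi^2(K-E)}{4mK^3}.
\end{equation}
The first expression tends to $0$ as $m\to0$, and to $\infty$ as $m\to1$. For $m=0$ one has $\Phi_0=-2\ell^{-2}$, so that $\Delta A=0$ and $(\Delta B)^2=4\langle\sin^2\theta\cos^2\tau\rangle=\frac32$.

It remains to fill the two regions. On rotation invariant states the means vanish, and the variances are Hermitian forms. By the Toeplitz--Hausdorff theorem, the pairs $((\Delta A)^2,(\Delta B)^2)$ obtained from these states form a convex set, and so do the pairs $((\Delta\tilde X)^2,(\Delta\tilde P)^2)$.

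The second set contains the whole boundary hyperbola of \eqref{area}, given by the dilatations of $\psi_{1/2}$. It therefore contains the region above it.

The first set contains the curve \eqref{curve} and the point $(0,\frac32)$. The states $|\xi^0|^{i\epsilon MR}\ell^{-2}\cos2n\tau$ have $\Delta A=0$, and $\Delta B\to\infty$ as $n\to\infty$. By convexity, the set contains every point lying vertically above the curve or above $(0,\frac32)$. Conversely, let a pair satisfy \eqref{family}. If $\Delta A>0$, choose the $m$ at which \eqref{curve} gives this value of $\Delta A$. The inequality with this $m$ places the pair on or above the curve. If $\Delta A=0$, then $(\Delta B)^2\ge\lim_{m\to0}\lambda(m)/m=\frac32$. This completes the proof of Theorem~\ref{T2}.

\section{Yang algebra}

The Yang coordinates and momenta are \cite{MMM}
\begin{equation}
\hat x_\mu=\frac1{\sqrt2}\Big(\tilde X_\mu-\frac RM\tilde P_\mu\Big),\qquad
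\hat p_\mu=\frac1{\sqrt2}\Big(\tilde P_\mu+\frac MR\tilde X_\mu\Big),
\end{equation}
and obey $[\hat x_\mu,\hat x_\nu]=i\epsilon M_{\mu\nu}/M^2$ and $[\hat p_\mu,\hat p_\nu]=-i\epsilon M_{\mu\nu}/R^2$.

For $\epsilon=1$ one has $M\hat x_i=A_i$ and $R\hat p_i=B_i$. The exact uncertainty principle of the model is therefore
\begin{equation}\label{yang}
(1-m)\big[M^2(\Delta\hat x)^2+1\big]+m\big[R^2(\Delta\hat p)^2-1\big]\ge\frac{\pi^2}{4K(m)^2},\qquad0\le m<1,
\end{equation}
and the boundary of the allowed region is \eqref{curve}. Since $(1-m)K^2\to0$ as $m\to1$, eq.~\eqref{yang} forces
\begin{equation}
\Delta\hat p>\frac1R .
\end{equation}
By \eqref{curve}, this value is the exact infimum. It is approached only logarithmically: along the boundary, as $\Delta\hat x\to\infty$,
\begin{equation}
R^2(\Delta\hat p)^2-1\sim\frac{\pi^2}{4\ln^2(M\Delta\hat x)} .
\end{equation}
At the other end $\Delta\hat x=0$ is allowed, precisely when $\Delta\hat p\ge\sqrt{3/2}\,/R$. There is thus a minimal momentum, but no minimal length and no minimal area.

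For $\epsilon=-1$ one has $M\hat x_i=B_i$ and $R\hat p_i=A_i$, and the roles are exchanged. In this case there is a minimal length, $\Delta\hat x>1/M$, and no minimal momentum.

The one-dimensional estimates of \cite{MM} led to the values $1/(2R)$ and $1/(2M)$. In a unitary representation a single component is self-adjoint, and its variance can be made arbitrarily small. The minimal scales found here concern the three components together, and are due to their noncommutativity.

\section{Final remarks}

We have answered the question raised in \cite{MMM} for both $o(2,4)$ models. Although they share the same Lie algebra, they limit localization in different ways. The generalized Heisenberg algebra has a minimal area and no minimal scale. The Yang model has one minimal scale and no minimal area. For $MR\gg1$ the area \eqref{area} is much smaller than the canonical value $\frac32$, which the Robertson inequality still imposes on states with $\langle\tilde H\rangle=1$.

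The end point $m\to0$ provides an independent check. The ground state of a scalar positive energy representation of conformal dimension $\delta$ has $\Delta A=0$ and $(\Delta B)^2=3\delta/2$. Eq.~\eqref{family} then gives $\delta\ge1$, which is the known unitarity bound \cite{Mack}.

Our results assume that the generators exponentiate to a unitary representation, and they concern the spatial components in a given frame. We have not determined the optimal constant for a single direction, the relations involving time and energy, or the full set of minimizers. Lemma~\ref{L2} reduces lower bounds for other generators of $L$ to finding a positive function on the cone, and may be useful for the first of these problems.

\end{document}
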